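# A one-page proof of the energy–momentum stability theorem at singular points of the moment map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lerman proved that a relative equilibrium with momentum $\mu$ is $G_\mu$-stable if the Hessian of the augmented Hamiltonian is definite on the symplectic slice. He assumed that $G_\mu$ acts properly and preserves an inner product on the Lie algebra. We give a short proof that uses only Taylor's formula, the submersion theorem and compactness. It needs no slice theorem, normal form, symplectic cross-section, Morse lemma or orbit space. It applies to every velocity of the relative equilibrium, and it shows that the properness hypothesis can be deleted.

## 1. The theorem

Let a Lie group $G$ act smoothly on a finite-dimensional symplectic manifold $(M,\omega)$, preserving $\omega$, with an equivariant moment map $\Phi:M\to\mathfrak g^*$. Let $h$ be a smooth $G$-invariant function, $X_h$ its Hamiltonian vector field, and $\varphi_t$ the flow of $X_h$. For $\xi\in\mathfrak g$, write $\xi_M$ for the induced vector field on $M$.

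A point $m$ is a *relative equilibrium* if $X_h(m)=\xi_M(m)$ for some $\xi\in\mathfrak g$. Any such $\xi$ is called a *velocity* of $m$. Fix $m$ and $\xi$, and put

$$
\mu=\Phi(m),\qquad H=G_\mu,\qquad T=\{\eta_M(m):\eta\in\mathfrak h\},\qquad f=h-\langle\Phi,\xi\rangle .
$$

Here $G_\mu$ is the coadjoint stabilizer of $\mu$ and $\mathfrak h$ is its Lie algebra, so $T$ is the tangent space at $m$ to the orbit $H\cdot m$.

The Hamiltonian vector field $X_h-\xi_M$ of $f$ vanishes at $m$. Hence $df_m=0$, and the Hessian

$$
Q(v)=d^2f_m(v,v)
$$

is a well-defined quadratic form on $T_mM$.

The point $m$ is *$H$-stable* if every $H$-invariant neighbourhood $V$ of $H\cdot m$ contains an $H$-invariant neighbourhood $U$ of $H\cdot m$ with $\varphi_t(U)\subset V$ for all $t$.

The following is the main theorem of [L], where flows are assumed to be complete. See also [LS] and [OR].

**Theorem 1 (Lerman).** *Suppose that*

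1. *$H$ acts properly on $M$;*
2. *$\mathfrak g$ has an $\mathrm{Ad}(H)$-invariant inner product;*
3. *$\xi$ is orthogonal to the isotropy algebra $\mathfrak g_m$, and $Q|_{\ker d\Phi_m}$ descends to a definite form on the symplectic slice $\ker d\Phi_m/T$.*

*Then $m$ is $H$-stable.*

We prove a stronger statement. In it, the action need not be proper, the flow need not be complete, and $\xi$ is any velocity of $m$.

**Theorem 2.** *Suppose that*

- **(A)** *$\mathfrak g^*$ has a norm $\|\cdot\|$ invariant under the coadjoint action of $H$;*
- **(B)** *$Q(v)\neq0$ for every $v\in\ker d\Phi_m$ with $v\notin T$.*

*Then every $H$-invariant neighbourhood $V$ of $H\cdot m$ contains an $H$-invariant open set $U\ni m$ such that, for every $t\in\mathbb R$, the map $\varphi_t$ is defined on $U$ and $\varphi_t(U)\subset U$. In particular, $m$ is $H$-stable.*

Hypothesis 2 of Theorem 1 gives (A), by taking the dual norm, and hypothesis 3 gives (B). So Theorem 2 contains Theorem 1.

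## 2. Proof of Theorem 2

We use two basic facts about the flow.

- **(F1)** The flow commutes with $G$, because $h$ and $\omega$ are invariant. It preserves $h$ and $\Phi$, by conservation of energy and Noether's theorem.
- **(F2)** The trajectory of $m$ exists for all time and lies in $H\cdot m$. Indeed, invariance of $X_h$ shows that $\exp(t\xi)\cdot m$ is an integral curve of $X_h$. Conservation and equivariance of $\Phi$ then give $\exp(t\xi)\cdot\mu=\mu$.

Define

$$
L(x)=|h(x)-h(m)|+\|\Phi(x)-\mu\| .
$$

This function is continuous, and by (F1) it is conserved by the flow. It is $H$-invariant by (A), since $\Phi(g\cdot x)-\mu=g\cdot(\Phi(x)-\mu)$ for $g\in H$.

Use any chart to identify a neighbourhood of $m$ with a neighbourhood of $0$ in $\mathbb R^n=T_mM$, with $m=0$. Let $E$ be any linear complement of $T$ in $\mathbb R^n$.

**Step 1. If $D$ is a small enough closed ball about $0$ in $E$, then $L>0$ on $D\setminus\{m\}$.**

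Otherwise $L$ vanishes at points $r_kv_k$, where $r_k>0$, $r_k\to0$, and the $v_k$ are unit vectors in $E$. After passing to a subsequence, $v_k$ converges to a unit vector $v\in E$. Since $df_m=0$, Taylor's formula gives

$$
\frac{\Phi(r_kv_k)-\Phi(0)}{r_k}\longrightarrow d\Phi_m(v),
\qquad
\frac{f(r_kv_k)-f(0)}{r_k^2}\longrightarrow \tfrac12\,Q(v).
\tag{1}
$$

At a zero of $L$, the functions $h$ and $\Phi$, and therefore $f$, take the same values as at $m$. So both quotients in (1) are zero. Thus $v\in\ker d\Phi_m$ and $Q(v)=0$, although $v\notin T$. This contradicts (B).

**Step 2. Construction of $U$.**

Given $V$, choose a ball $D$ of positive radius as in Step 1, so small that $D\subset V$. Let $W$ be the interior of $H\cdot D$ in $M$. It is an $H$-invariant open subset of $V$.

The map $H\times D\to M$, $(g,s)\mapsto g\cdot s$, is a submersion at $(e,m)$, because $T+E=T_mM$. Therefore $m\in W$. By (F2), the whole trajectory of $m$ lies in $W$.

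The flow is continuous, its domain is open, and $[-1,1]$ is compact. Hence $m$ has an open neighbourhood $O$ such that

$$
\varphi_t(s)\ \text{is defined and lies in }W\qquad\text{for all }s\in O,\ |t|\le1 .
\tag{2}
$$

By Step 1 there is $\delta>0$ such that $L\ge\delta$ on the compact set $D\setminus O$. Put

$$
U=\{x\in W: L(x)<\delta\}.
$$

This set is open and $H$-invariant, and $m\in U\subset V$.

Let $x\in U$ and $|t|\le1$. Write $x=g\cdot s$ with $g\in H$ and $s\in D$. Then $L(s)=L(x)<\delta$, so $s\in O$. By (F1) and (2), $\varphi_t(x)=g\cdot\varphi_t(s)$ is defined and lies in $W$. Since $L$ is conserved, $\varphi_t(x)\in U$.

So $\varphi_t$ maps $U$ into itself for $|t|\le1$. By iteration it does so for all $t\in\mathbb R$. $\qquad\blacksquare$

## 3. Earlier proofs, and what is new

### Known results

Patrick [P] proved the theorem at regular points of $\Phi$. The singular case is due to Lerman [L], Lerman and Singer [LS], and Ortega and Ratiu [OR], who extended Patrick's method. Matsui [Ma] gave a streamlined proof along the latter lines. He also observed that conserved quantities are the only feature of the Hamiltonian structure that is needed.

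Montaldi and Rodríguez-Olmos removed the orthogonality condition on $\xi$, first for compact $H$ [MR1] and then for noncompact $H$ [MR2, Theorem 3.6]. Klajbor-Goderich [K, Theorem 4.8] gave another proof of the latter result.

The simplest earlier proofs that I know are Matsui's and, for compact $H$, the one in [MR1]. The table lists what each proof uses, and what it assumes beyond the invariant norm and the Hessian condition.

| Proof | Main tools | Further assumptions |
|---|---|---|
| [L] | symplectic cross-section; transfer of stability from the cross-section to $M$; Marle–Guillemin–Sternberg normal form; Morse lemma with parameters | properness; $\xi\perp\mathfrak g_m$ |
| [Ma] | slice theorem; Patrick's velocity map; a penalty term with a large coefficient; Morse lemma; an estimate on the drift of the Lyapunov function | properness; $\xi$ fixed by $G_m$ |
| [MR1] | cross-section; transfer of stability; normal form; Morse lemma; the stability theorem of [Mo] | properness; $H$ compact |
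| [MR2] | normal form; bundle equations | properness |
| [K] | a stability criterion on slices, via isomorphic vector fields; normal form | properness |
| Section 2 | Taylor's formula; submersion theorem; compactness | none |

### What is new

The main contribution is the proof in Section 2, which uses none of the tools in the first five rows. The statement also improves: all the versions above assume properness, at least near $m$, and to my knowledge its removal is new. The freedom to use any velocity is not new; it is due to [MR1, MR2].

Three observations account for the simplification.

1. *The Lyapunov function need not involve $\xi$.* The function $f$ is conserved, but in general it is not $H$-invariant. Patrick's method makes it invariant by letting $\xi$ vary over a tubular neighbourhood. The resulting function is no longer conserved, so its drift must be estimated. The function $L$ is both invariant and conserved from the start. We use $f$ only to locate the zeros of $L$, and this requires no description of the singular set $\Phi^{-1}(\mu)$.

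2. *The function $L$ controls all of $\Phi-\mu$.* This includes the directions along the coadjoint orbit of $\mu$. There is therefore no need to pass to a cross-section and back.

3. *Any transverse disc will do.* The disc $D$ need not be invariant under $G_m$, the set $H\cdot D$ need not be closed, and the decomposition $x=g\cdot s$ need not be unique or continuous. Step 2 simply chooses a new decomposition after each unit of time. This is what removes both the slice theorem and properness.

### Sources of the ideas

Building a Lyapunov function from the deviations of first integrals is classical in work on Routh's theorem; see [RHL]. Step 1 adapts the textbook proof of the second-order sufficient condition for a constrained extremum, which needs no regularity of the constraints; see [FM].

The principle that isolation in a level set of conserved quantities implies stability was applied to relative equilibria by Montaldi [Mo] and by Patrick, Roberts and Wulff [PRW, §2], working in the orbit space. It also underlies [MR1]. Step 2 is a form of this principle that does not need a Hausdorff orbit space. No result of these works is used in Section 2.

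## 4. Complements

Nothing in this section is needed for Theorems 1 and 2.

**Remark 3 (an estimate).** Step 1 in fact gives $L(s)\ge c|s|^2$ on a small ball $D$, for some $c>0$. If it did not, there would be points $r_kv_k$ as in Step 1 with $L(r_kv_k)=o(r_k^2)$. Both $\|\Phi-\mu\|$ and $|f-f(m)|$ are bounded by a constant times $L$. So the quotients in (1) would tend to zero, giving the same contradiction.

Construct $U$ from this ball. Then for every $x\in U$ and $t\in\mathbb R$,

$$
\varphi_t(x)\in H\cdot\bigl\{s\in D:\ |s|^2\le L(x)/c\bigr\}.
$$

**Remark 4 (further conserved quantities).** Let $C:M\to\mathbb R^k$ be smooth, conserved and $H$-invariant. Suppose that $m$ is a critical point of $f=h-\langle\Phi,\xi\rangle+\langle\lambda,C\rangle$ for some $\lambda\in\mathbb R^k$. Theorem 2 remains true with this $f$, and with $\ker d\Phi_m\cap\ker dC_m$ in place of $\ker d\Phi_m$ in (B). To see this, add $|C-C(m)|$ to $L$ and replace $\Phi$ by $(\Phi,C)$ in (1).

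Since (F1) and (F2) also hold on Poisson manifolds, this proves the energy–momentum–Casimir theorem [Ma, Theorem 2], without properness and without the condition that $G_m$ fix $\xi$.

**Example 5 ((A) and (B) do not imply properness).** Let $M=\mathbb C^2$ with its standard symplectic form, and let $I_j=|z_j|^2/2$. Let $G=H=\mathbb R$ act by the flow of $\Phi=I_1^2/2$, which rotates $z_1$ with angular speed $I_1$. Take $h=I_1+I_2$, $m=(\sqrt2,0)$ and $\xi=1$. Then

$$
f=\tfrac12-\tfrac12(I_1-1)^2+I_2,\qquad \ker d\Phi_m=T\oplus(\{0\}\times\mathbb C).
$$

On this kernel $Q(v_1,v_2)=|v_2|^2$, so (B) holds. Condition (A) holds because $G$ is abelian.

The stabilizer of $m$ is the noncompact group $2\pi\mathbb Z$, so the action is not proper on any invariant neighbourhood of $m$. No nonzero element of $G$ acts trivially on such a neighbourhood, so dividing by the kernel of the action does not restore properness.

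**Example 6 ((A) cannot be deleted).** It is well known that for noncompact groups the Hessian condition alone does not imply stability; see [PRW]. Here is a short instance.

Let the group of orientation-preserving affine maps of the line act on $M=T^*\mathbb R^2\times\mathbb C$ by

$$
(a,b)\cdot(x,y,p,q,z)=(x+a,\ e^ay+b,\ p,\ e^{-a}q,\ z),
$$

where $p,q$ are the momenta conjugate to $x,y$. The action is free and proper, with moment map $\Phi=(p+yq,\ q)$.

For $h=p+|z|^2$, the origin is a relative equilibrium with $\xi=(1,0)$, $\mu=0$ and $H=G$. We have

$$
f=|z|^2-yq,\qquad \ker d\Phi_m=\{p=q=0\},\qquad T=\{p=q=0,\ z=0\},
$$

so (B) holds. The $G$-invariant function $e^xq$ vanishes on the orbit of the origin, and the flow multiplies it by $e^t$. Hence every trajectory with $q\ne0$ leaves the invariant neighbourhood $\{|e^xq|<1\}$, and the origin is not $H$-stable.
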